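\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\III}{\mathrm{III}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ep}{\epsilon}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\title{The third fundamental form and quasi-local rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this article, we characterize regions of the Minkowski spacetime by the curvature along their boundary. The third fundamental form of a convex spacelike 2-sphere is a Lorentzian metric on its bundle of outward unit normals. If the sphere bounds a hypersurface satisfying the dominant energy condition, the hypersurface embeds in the Minkowski spacetime exactly when this metric has non-positive null Ricci curvature. We deduce a version of the rigidity theorem of Chen, Wang and Yau \cite{CWY} which assumes neither positive Gauss curvature nor a vanishing connection 1-form. Their divergence condition is replaced by a weighted one, and a counterexample shows that it cannot be kept unchanged.
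\end{abstract}
\maketitle

\section{Introduction}
In this article, we ask when the curvature of a spacetime along a 2-sphere $\Sigma$ forces the enclosed region to be flat. Suppose $\Sigma$ bounds a compact spacelike hypersurface $M$ and the dominant energy condition holds. For a normal vector $\nu$, let $h_\nu$ be the second fundamental form and let $W_\nu$ be the tangent vector ${R^{ab}}_{a\nu}e_b$. Chen, Wang and Yau \cite[Theorem 4.3]{CWY} proved that $M$ lies in $\R^{3,1}$ if, in the normal frame determined by the mean curvature vector,
\begin{equation}\label{old}
K>0,\quad \alpha_{e_3}=0,\quad h_3>0,\quad W_4=0,\quad \dv W_3=0,\quad R_{1212}\le 0 .
\end{equation}
Here $K$ is the Gauss curvature and $\alpha_{e_3}$ is the connection 1-form. Their proof combines the Minkowski formula with the positivity of quasi-local mass \cite{LY,ST}. It needs $K>0$ to embed $\Sigma$ in $\R^3$, and the surfaces in $\R^{3,1}$ which satisfy \eqref{old} all lie in hyperplanes.

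We use the third fundamental form in place of an isometric embedding. For a convex surface in $\R^3$, this form is the pull-back of the round metric by the Gauss map. Suppose a convex sphere in a 3-manifold has a third fundamental form of curvature at most $1$. By a theorem of Bavard \cite{Bav}, that metric has an embedded open ball of radius $\pi$, and polar coordinates on the ball give a substitute for the Gauss map.

In a spacetime, we call $\Sigma$ convex if $h_3\pm h_4>0$. The form $\III=\langle D\nu,D\nu\rangle$ is then a Lorentzian metric on the 3-manifold of outward unit normals. Our main result, Theorem \ref{main}, states that $M$ lies in $\R^{3,1}$ if and only if
\begin{equation}\label{null}
\Ric_{\III}(L,L)\le 0\quad\text{for every null vector }L .
\end{equation}
In particular (Theorem \ref{explicit}), it suffices that $\Sigma$ be convex and that for some tangent vector field $\xi$,
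\begin{equation}\label{new}
R_{1234}=0,\qquad W_3=h_3\xi,\qquad W_4=h_4\xi,\qquad R_{1212}+\dv\xi\le 0 .
\end{equation}
These conditions do not depend on the frame and do not involve $K$. Every convex sphere in $\R^{3,1}$ satisfies them with $\xi=0$. The Euclidean and hyperbolic cases are Corollaries \ref{euclid} and \ref{hyp}.

The assumptions $\alpha_{e_3}=0$ and $W_4=0$ in \eqref{old} imply $h_4=0$ (see \cite{CWY}), and hence $R_{1234}=0$. In that setting \eqref{new} reads
\[ R_{1212}+\dv(h_3^{-1}W_3)\le 0 . \]
When $W_3=0$ this follows from \eqref{old}. When $W_3\neq0$ the two divergence terms differ, so the theorem of \cite{CWY} is not a formal special case of ours. Some change is unavoidable: Theorem \ref{example} shows that Theorems 4.3 and 4.5 of \cite{CWY} become false if $K>0$ is simply deleted.

For non-negative scalar curvature, rigidity with vanishing curvature along the boundary is due to Hang--Wang \cite{HW} and Raulot \cite{Ra}. Ghomi--Spruck \cite{GS} assume instead a bound on the interior sectional curvature. The rigidity theorems for initial data in \cite{HMR,BBCH,Ch1,Ch2} start from a given reference immersion or comparison map. Our main task is to produce such a map from a curvature inequality. This is done in Theorem \ref{cones}, a Lorentzian version of Bavard's theorem. The use of a map to $S^2$ to produce spinors follows \cite{Lo,BBCH,Bar}.

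\section{The third fundamental form of a convex surface}
Let $N$ be a 4-dimensional spacetime with connection $D$ and curvature $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. Let $M\subset N$ be a compact connected spacelike hypersurface with metric $g$, future unit normal $e_4$ and second fundamental form $k=\langle De_4,\cdot\rangle$. By the dominant energy condition we mean the inequality $\mu\ge|J|$ for the energy and momentum densities of $(g,k)$.

Let $\Sigma=\partial M$ have metric $\sigma$, outward unit normal $e_3$ in $M$, and local orthonormal frame $e_1,e_2$. Put $h_\nu X=(D_X\nu)^T$, $\zeta=k(\cdot,e_3)|_{T\Sigma}=-\alpha_{e_3}$, and
\[
R_{12ij}=\langle R(e_1,e_2)e_j,e_i\rangle,\qquad \langle W_\nu,Y\rangle=\sum_{a=1}^2\langle R(e_a,Y)\nu,e_a\rangle .
\]
The outward spacelike unit normals $\nu=\cosh s\,e_3+\sinh s\,e_4$ form a 3-manifold $P\cong\Sigma\times\R$. We regard $\nu$ as a section of the pull-back of $TN$ to $P$. With $n=\sinh s\,e_3+\cosh s\,e_4$, we have $D\nu=h_\nu+(ds+\zeta)\,n$.

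\begin{definition}
$\Sigma$ is convex if $h_3+h_4$ and $h_3-h_4$ are positive definite. Its third fundamental form is the Lorentzian metric
\[ \III=\langle D\nu,D\nu\rangle=|h_\nu\cdot|^2-(ds+\zeta)^2\quad\text{on }P . \]
\end{definition}

\begin{lemma}\label{ricci}
Suppose $\Sigma$ is convex, $R_{1234}=0$, and $W_\nu=h_\nu\xi$ for all normal vectors $\nu$. For a null vector $L$ of $\III$ with $(ds+\zeta)(L)=1$, we have
\[ \Ric_{\III}(L,L)=\frac{R_{1212}+\dv\xi}{\det h_\nu}. \]
\end{lemma}
\begin{proof}
Define $I$ by $Ie_1=e_2$, $Ie_2=-e_1$ and $Ie_3=Ie_4=0$. Consider the metric connection $D'=D+\beta\otimes I$ on $TN|_\Sigma$, where $\beta=-\langle I\xi,\cdot\rangle$. Its curvature is
\[ R'(e_1,e_2)=R(e_1,e_2)-(\dv\xi)I-D_\xi I . \]
The map $D_\xi I$ exchanges tangent and normal vectors, and $(D_\xi I)\nu=-Ih_\nu\xi$. Since $R_{1234}=0$, we also have $R(e_1,e_2)\nu=-IW_\nu$. Hence $R'$ annihilates the normal bundle, and
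\[ R'(e_1,e_2)=-(R_{1212}+\dv\xi)I . \]
Identify $TP$ with $\nu^\perp$ by $D'\nu=D\nu$. The projection of $D'$ to $\nu^\perp$ is metric, and its torsion is $R'\nu=0$. It is therefore the Levi-Civita connection of $\III$, and
\[ R^{\III}(U,V)Z=R'(U,V)Z+\langle V,Z\rangle U-\langle U,Z\rangle V . \]
We may take $L=n+e_1$, so that $\Ric_\III(L,L)=\langle R^\III(e_2,L)L,e_2\rangle$. The vectors $e_2$ and $L$ project to $h_\nu^{-1}e_2$ and $h_\nu^{-1}e_1$ on $\Sigma$, and the formula follows.
\end{proof}

\section{Light cones of the third fundamental form}
In this section, $\Sigma$ is a convex 2-sphere satisfying \eqref{null}. No causality condition is imposed on $P$. Put $e^s=\tan(t/2)$ and $A_t=h_3-\cos t\,h_4$. Then
\[ G=\sin^2t\ \III=|A_t\cdot|^2-(dt+\sin t\,\zeta)^2 \]
extends to a Lorentzian metric on $\Sigma\times\R$, time-oriented by $\partial_t$.

Let $z=(x,t_0)$ with $0\le t_0<\pi$. A vector $V\in T_x\Sigma$ has the future null lift
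\[ \hat V=V+(|A_{t_0}V|-\sin t_0\,\zeta(V))\,\partial_t . \]
Let $V_\theta$ run over the circle $|A_{t_0}V|=1$, parametrized by its angle. The \emph{generators} of $z$ are the null geodesics of $G$ with initial velocity $\hat V_\theta$, stopped if they reach $t=\pi$. We measure their length by $\int|A_t\dot x|$. With length as the parameter,
\begin{equation}\label{tdot}
|\dot t|\le C,\qquad \dot t\ge \tfrac12\ \text{ where $|\sin t|$ is small.}
\end{equation}
The variation field $\partial_\theta$ is a Jacobi field orthogonal to the affine velocity $L$. Modulo $L$, it is $j$ times a parallel unit vector, where
\[ j''+\Ric_G(L,L)j=0,\qquad j(0)=0,\quad j'(0)=1 . \]

\begin{lemma}\label{jacobi}
After the vertex and before $t=\pi$, the function $j/\sin t$ is positive and non-decreasing along each generator. If $t_0=0$, then $j\ge\sin t$. If $t_0>0$, then $j>0$ also at $t=\pi$.
\end{lemma}
\begin{proof}
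Let $w=\sin t$. By the conformal change formula, $w''+\Ric_G(L,L)w=\Ric_\III(L,L)w\le0$. So $j'w-jw'$ is non-decreasing while $j>0$, and its initial value is $\sin t_0$. This gives the first claim. If $t_0=0$, then $j/w\to1$ at the vertex. If $t_0>0$, then $-jw'>0$ at $t=\pi$.
\end{proof}

We call $z$ \emph{complete} if all its generators reach $t=\pi$. They do so transversally, so this is an open condition. The light cone is then parametrized by a closed star-shaped disk $B_z\subset T_x\Sigma$ which depends smoothly on $z$. Let
\[ F_z:B_z\to\Sigma,\qquad F_z(V)=\mathrm{pr}_\Sigma(\exp_z\hat V),\qquad U_z=F_z(\operatorname{int}B_z). \]
We have $dF_z=\mathrm{Id}+O(|V|)$ near $0$, uniformly in $z$. Thus $F_z$ is $C^1$ and depends continuously on $z$ in $C^1$. Where $j>0$, the cone has tangent plane $L^\perp$, which does not contain $\partial_t$. Hence $F_z$ is an immersion on $\operatorname{int}B_z$, and on all of $B_z$ if $t_0>0$.

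If $F_z$ is injective on $\operatorname{int}B_z$, then $t$, $\theta$ and $j$ are smooth functions on $U_z\setminus\{x\}$. The induced metric of the cone is $j^2d\theta^2$, that is,
\begin{equation}\label{eikonal}
|A_t\cdot|^2=(dt+\sin t\,\zeta)^2+j^2d\theta^2\quad\text{on }U_z\setminus\{x\}.
\end{equation}
Let $\mathcal E$ be the set of complete $z\in\Sigma\times(0,\pi)$ for which $F_z$ is injective on the closed disk $B_z$. It is open and contains all points with $t_0$ close to $\pi$.

\begin{lemma}\label{length}
The generators of the points of $\mathcal E$ have uniformly bounded length.
\end{lemma}
\begin{proof}
All constants below are independent of $z\in\mathcal E$. Let $Y$ be the projected velocity field of the generators on $U_z\setminus\{x\}$, with length as the parameter. Call a point $\delta$-deep if its generator has length at least $\delta$ both before and after it.

At such a point, $\sin t\ge c(\delta)$ by \eqref{tdot}, and then $j\ge c(\delta)$ by Lemma \ref{jacobi}. Normalize the affine parameter so that $|A_t\dot x|=1$ at the point. On a fixed interval on both sides, $j$ is a positive solution of a linear equation with bounded coefficient. Hence $|j'|\le C(\delta)j$. The quotient $j'/j$ is the derivative of the null direction across the generators. Together with \eqref{eikonal} and the geodesic equation, this gives
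\[ |d\theta|+|\nabla Y|\le C(\delta)\quad\text{at $\delta$-deep points.} \]

By \eqref{eikonal}, $|dt|\le C$ on $U_z\setminus\{x\}$, and $t=\pi$ on $\partial U_z$. So a ball of fixed radius about a $1$-deep point lies in $U_z$ and has $t\le\pi-c$. A $1$-deep point is also at a definite distance from $x$, because $F_z$ is injective and maps a small fixed ball about $0$ over a fixed ball about $x$. Thus, for a fixed $\delta$, a ball of fixed radius about any $1$-deep point consists of $\delta$-deep points.

The $1$-deep points are therefore covered by a bounded number of flow boxes of $Y$, of bounded length, on each of which $\theta$ varies by less than $2\pi$. Since $d\theta\ne0$ and $d\theta(Y)=0$, different flow lines of one box belong to different generators. So each generator crosses each box at most once.
\end{proof}

We call $p\in\Sigma$ a \emph{pole} if $z=(p,0)$ is complete and $F_z$ is injective on $\operatorname{int}B_z$. We then write $U_p$ for $U_z$. When $h_4=0$ and $\zeta=0$, a pole is a point where $|h_3\cdot|^2$ has injectivity radius at least $\pi$, and the existence of one is Bavard's theorem.

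\begin{theorem}\label{cones}
Either every point of $\Sigma$ is a pole, or there is a pole $p$ such that $U_p$ is not dense in $\Sigma$.
\end{theorem}
\begin{proof}
Let $\bar{\mathcal E}$ be the closure of $\mathcal E$ in $\Sigma\times[0,\pi)$. Each $z\in\bar{\mathcal E}$ is complete by Lemma \ref{length}. The map $F_z$ is injective on $\operatorname{int}B_z$, since a double point of a local diffeomorphism persists under perturbation. On the compact set $\mathcal Z=\bar{\mathcal E}\setminus\mathcal E$, consider the continuous function
\[ d(z)=\max_{y\in\Sigma}\operatorname{dist}(y,F_z(B_z)). \]
If $\mathcal Z$ has no point with $t_0>0$, then $\mathcal E=\Sigma\times(0,\pi)$ and every point is a pole. Otherwise it suffices to prove the following claim: \emph{if $z\in\mathcal Z$ and $t_0>0$, then $0<d(z)<\max_{\mathcal Z}d$.} Indeed, the maximum is then positive and is attained at $t_0=0$.

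Fix such a $z$ and write $F=F_z$, $B=B_z$. Near a preimage of a point of $\Sigma$, the image of $\operatorname{int}B$ is asymptotic to a plane or a half-plane, and these must be disjoint for different preimages. Thus a multiple point of $F$ has exactly two preimages. Both lie on $\partial B$, their outward normals are opposite, and $F(B)$ has density one at the point. We call the two preimages a \emph{contact pair}. The set of contact pairs is compact because $F$ is an immersion, and is non-empty because $z\notin\mathcal E$.

Let $\{a,b\}$ be a contact pair. An arc from $a$ to $b$ through $\operatorname{int}B$ is mapped to a Jordan curve, and the two remaining parts of $B$ are mapped to different sides of it. Hence:
\begin{itemize}
\item[$(*)$] two points of $\partial B$ whose images are equal, or are joined by a path, in $\Sigma\setminus(U_z\cup\{F(a)\})$ lie in the same component of $\partial B\setminus\{a,b\}$.
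\end{itemize}
In particular, contact pairs do not cross. A shortest arc of $\partial B$ bounded by a contact pair thus has no contact points in its interior. Points just outside the image of this interior are not in $F(B)$, so $d(z)>0$.

Choose $y$ realizing $d(z)$, and let $\mathcal N\subset\partial B$ be the set of points whose images are nearest to $y$. It contains no contact point, since $F(B)$ has density one there. By $(*)$, applied to paths through $y$, the set $\mathcal N$ lies on one side of each contact pair. Let $[a,b]\subset\partial B$ be a shortest arc which is bounded by a contact pair and is disjoint from $\mathcal N$. All other contact points lie outside $[a,b]$.

Now move $z$ with velocity $v$. In a family of null geodesics, the product of the variation field with $L$ is constant along each geodesic. At $t=\pi$, the vector $L$ projects to an outward normal of $F|_{\partial B}$ for the metric $|A_\pi\cdot|^2$. So the outward normal velocity of this curve at the parameter $\theta$ has the sign of $G(v,\hat V_\theta)$. This function of $\theta$ can be any linear combination of $1$, $\cos\theta$ and $\sin\theta$.

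Choose such a combination $f$ which is positive on $(a,b)$ and negative outside $[a,b]$, and choose $\eta>0$ with $f+\eta<0$ on $\mathcal N$. For $|\tau|\le\eta$, define $v_\tau$ by $G(v_\tau,\hat V_\theta)=f+\tau$. Put $z_\tau=z+\ep v_\tau$ in a chart, with $\ep>0$ small. For $\tau=-\eta$, both sheets retreat at every contact pair, so $z_{-\eta}\in\mathcal E$. For $\tau=\eta$, the sheets at $a$ and $b$ overlap, so $z_\eta\notin\mathcal E$. Hence some $z_\tau$ lies in $\mathcal Z$. For every $|\tau|\le\eta$ the boundary retreats near $\mathcal N$, so the new image misses the closed ball of radius $d(z)$ about $y$. Thus $d(z_\tau)>d(z)$.
\end{proof}

\section{Rigidity of the Minkowski spacetime}
We begin with a consequence of Witten's identity \cite{Wi}, obtained by the method of Dougan--Mason \cite{DM} and Hijazi--Montiel \cite{HM}. Suppose $M$ is oriented. Let $\mathbb S$ be its spinor bundle, with Hermitian Clifford multiplication $c(X)^2=|X|^2$. The connection $\hat\nabla_X=\nabla_X+\frac12c(kX)$ is the spin lift of $D$ along $M$.

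Over $\Sigma$, let $\mathbb S^\pm$ be the $\pm1$ eigenbundles of $c(e_3)$. They are preserved by the intrinsic spin connection $\nabla^\Sigma$. Order $e_1,e_2$ so that $c(e_1)c(e_2)=i$ on $\mathbb S^+$. Put $Z=e_1+ie_2$ and $H_\pm=\tr(h_3\pm h_4)$. For a section $\phi$ of $\mathbb S^+$, define
\[ \eth_\pm\phi=\nabla^\Sigma_Z\phi\pm\tfrac12\zeta(Z)\phi,\qquad Q_\pm(\phi)=\int_\Sigma\Big(\frac4{H_\mp}|\eth_\pm\phi|^2-H_\pm|\phi|^2\Big)d\Sigma . \]

\begin{lemma}\label{witten}
Suppose $M$ is oriented, the dominant energy condition holds, and $H_\pm>0$. The boundary need not be connected. Then $Q_\pm\ge0$ on $W^{1,2}(\mathbb S^+)$. If $Q_+(\phi)=0$, there is a $\hat\nabla$-parallel spinor on $M$ with boundary components $\psi_+=\phi$ and $\psi_-=2c(e_1)\eth_+\phi/H_-$.
\end{lemma}
\begin{proof}
Let $\mathcal D_k=\sum_{i=1}^3c(e_i)\hat\nabla_i$. For $X$ tangent to $\Sigma$,
\[ \hat\nabla_X=\nabla^\Sigma_X+\tfrac12c(h_3X)c(e_3)+\tfrac12c(h_4X)+\tfrac12\zeta(X)c(e_3). \]
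Witten's identity (see \cite[Section 3]{BBCH}) and $\mu\ge|J|$ give
\begin{equation}\label{W}
\begin{split}
\int_M\big(|\hat\nabla\psi|^2-|\mathcal D_k\psi|^2\big)
&\le-\int_\Sigma\sum_{a=1}^2\operatorname{Re}\langle c(e_3)c(e_a)\hat\nabla_a\psi,\psi\rangle\\
&=\int_\Sigma\Big(2\operatorname{Re}\langle c(e_1)\eth_+\psi_+,\psi_-\rangle-\frac{H_+}2|\psi_+|^2-\frac{H_-}2|\psi_-|^2\Big)\\
&=\frac12Q_+(\psi_+)-\int_\Sigma\frac{H_-}2\Big|\psi_--\frac2{H_-}c(e_1)\eth_+\psi_+\Big|^2 .
\end{split}
\end{equation}
The boundary condition $\psi_+=0$ is elliptic for $\mathcal D_k$. The adjoint problem is $-\mathcal D_{-k}$ with $\psi_-=0$. Both have trivial kernel by the second line of \eqref{W}, applied to $k$ and to $-k$. So we can solve $\mathcal D_k\psi=0$, $\psi_+=\phi$ for any smooth $\phi$. This gives $Q_+\ge0$, and replacing $k$ by $-k$ gives $Q_-\ge0$. If $Q_+(\phi)=0$, then $\phi$ minimizes $Q_+$ and is smooth by elliptic regularity. The last claim then follows from \eqref{W}.
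\end{proof}

\begin{theorem}\label{main}
Let $M$ be a compact connected spacelike hypersurface satisfying the dominant energy condition, whose boundary $\Sigma$ is a convex 2-sphere. The following are equivalent:
\begin{enumerate}
\item $\Ric_\III(L,L)\le0$ for every null vector $L$;
\item $(M,g,k)$ is the data of a spacelike graph in $\R^{3,1}$ over a convex body in $\R^3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\III$ depends only on $(g,k)$, (2) implies (1) by Lemma \ref{ricci} with $\xi=0$. Assume (1), and suppose first that $M$ is oriented.

Let $p$ be a pole, with the functions $t$ and $\theta$ on $U=U_p$. Extend $t$ continuously by $\pi$ outside $U$. By \eqref{eikonal} and Lemma \ref{jacobi}, the 1-form
\[ \omega=dt+\sin t\,\zeta+i\sin t\,d\theta \]
satisfies $|\omega(X)|\le|A_tX|$. Computing in an eigenbasis of $A_t$, we get
\begin{equation}\label{trace}
|\omega(Z)|\le\tr A_t=H_+\sin^2\tfrac t2+H_-\cos^2\tfrac t2 .
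\end{equation}
The line bundle $\mathbb S^+$ has degree $\pm1$. After replacing $\theta$ by $-\theta$ if necessary, it therefore has a smooth unit section $u$ on $\Sigma\setminus\{p\}$ such that $e^{-i\theta}u$ is smooth at $p$. Put
\[ \phi_+=e^f\sin\tfrac t2\ u,\qquad \phi_-=e^f\cos\tfrac t2\ e^{-i\theta}u,\qquad \rho=H_+|\phi_+|^2+H_-|\phi_-|^2>0, \]
with $\phi_-=0$ outside $U$. For $f=0$ these sections are Lipschitz, since $dt$ and $\sin t\,d\theta$ are bounded. We choose the complex function $f$ so that
\begin{equation}\label{gauge}
H_+\langle\eth_+\phi_+,\phi_+\rangle+H_-\langle\eth_-\phi_-,\phi_-\rangle=0 .
\end{equation}
This prescribes $\bar\partial f$ to be a bounded $(0,1)$-form. On the sphere it has a solution in $W^{1,q}$ for all $q<\infty$.

Let $\Theta=\phi_-\otimes\eth_+\phi_+-\phi_+\otimes\eth_-\phi_-$. By \eqref{gauge} and Lagrange's identity,
\[ \frac{|\eth_+\phi_+|^2}{H_-}+\frac{|\eth_-\phi_-|^2}{H_+}=\frac{|\Theta|^2}{\rho}. \]
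On $U\setminus\{p\}$ we have $\phi_+/\phi_-=\tan\frac t2\,e^{i\theta}$, so $\Theta=\phi_+\otimes\phi_-\,\omega(Z)/\sin t$. By \eqref{trace}, $|\Theta|\le\rho/2$ there. Outside $U$, $\Theta=0$ almost everywhere. Hence
\[ Q_+(\phi_+)+Q_-(\phi_-)\le-\int_{\Sigma\setminus U}\rho\,d\Sigma . \]
By Lemma \ref{witten}, $U$ is dense and $Q_+(\phi_+)=0$. We obtain a parallel spinor on $M$ whose component $\psi_+$ vanishes exactly at $p$.

If $M$ were not orientable, we would apply this argument to the orientation cover, using a pole from Theorem \ref{cones} on one boundary sphere and $\phi_\pm=0$ on the other. The resulting non-zero parallel spinor would vanish on the second sphere, which is impossible.

Since $U_p$ is dense for every pole, Theorem \ref{cones} shows that every point is a pole. Two different poles give two independent parallel spinors. Hence $TN|_M$ has a parallel orthonormal frame $T_0,\dots,T_3$, with $T_0$ timelike.

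The 1-forms $\omega^i=\langle T_i,\cdot\rangle$ are closed on $M$, so $g_0=\sum_{i=1}^3(\omega^i)^2=g+(\omega^0)^2$ is a flat metric. Its boundary has second fundamental form $\langle h_\nu\cdot,\cdot\rangle>0$, where $\nu\in P$ is orthogonal to $T_0$. Any two points of the universal cover of $(M,g_0)$ are thus joined by a straight segment, and the developing map embeds this cover as a closed convex set in $\R^3$. The set has a compact boundary component, so it is compact. The deck group fixes its center of mass and is therefore trivial. Integrating the $\omega^i$ gives (2).
\end{proof}

If $N$ satisfies the dominant energy condition everywhere, then (2) implies that the interior of the domain of dependence of $M$ is an open set in $\R^{3,1}$. This follows from the conservation theorem and the uniqueness of vacuum developments \cite{HE}. Combining Theorem \ref{main} with Lemma \ref{ricci}, we obtain the following.

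\begin{theorem}\label{explicit}
Let $M$ and $\Sigma$ be as in Theorem \ref{main}. If \eqref{new} holds for some vector field $\xi$ on $\Sigma$, then $(M,g,k)$ is the data of a spacelike graph in $\R^{3,1}$ over a convex body. This applies in particular when $W_3=W_4=0$, $R_{1234}=0$ and $R_{1212}\le0$.
\end{theorem}

For a compact connected Riemannian 3-manifold $(M,g)$, let $\bar R_{1212}$ be the sectional curvature of the tangent planes of $\Sigma$. Let $W$ be the tangential part of $\Ric(e_3)$, and write $h=h_3$.

\begin{corollary}\label{euclid}
Suppose $(M,g)$ has non-negative scalar curvature and its boundary is a 2-sphere with $h>0$. If $\bar R_{1212}+\dv(h^{-1}W)\le0$ on $\Sigma$, then $M$ is isometric to a convex body in $\R^3$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{explicit} to $-dt^2+g$, with $\xi=h^{-1}W$. The graph has $k=0$, so it lies in a hyperplane.
\end{proof}

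\begin{corollary}\label{hyp}
Suppose $(M,g)$ has scalar curvature at least $-6$ and its boundary is a 2-sphere with principal curvatures greater than $1$. If $W=0$ and $\bar R_{1212}\le-1$ on $\Sigma$, then $M$ is isometric to a domain in the hyperbolic space.
\end{corollary}
\begin{proof}
The slice $t=1$ of $-dt^2+t^2g$ has $k=g$ and satisfies the dominant energy condition. Along $\Sigma$ we have $W_3=W_4=0$, $R_{1234}=0$ and $R_{1212}=\bar R_{1212}+1$. So Theorem \ref{explicit} applies, and a graph with $k=g$ lies in a unit hyperboloid.
\end{proof}

Compared with \cite[Theorem 5.4]{CWY}, Corollary \ref{hyp} needs no bound on $K$, but assumes more on $h$ and $W$.

\section{The divergence condition without positive Gauss curvature}
In this section, we show that $K>0$ cannot be deleted from \eqref{old}, even for time-symmetric data. Apart from $\sigma$, $K$, $h$, $W$ and $\bar R_{1212}$, the notation is independent of the earlier sections.

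\begin{theorem}\label{example}
The closed 3-ball has a smooth metric of positive scalar curvature whose boundary satisfies $h>0$, $\dv W=0$ and $\bar R_{1212}<0$.
\end{theorem}

We use the deformation theorem of B\"ar and Hanke \cite[Section 3]{BH}. Let $g$ be a metric on a compact manifold with scalar curvature $R_g>0$ and boundary mean curvature $H_g$, and let $h$ be a symmetric tensor on the boundary with $\tr h\le H_g$. Their theorem gives a metric of positive scalar curvature with the same induced metric and with second fundamental form $h$. We take $h=(\tr T)\sigma-T$. By the Gauss and Codazzi equations, it suffices to find $g$ and a symmetric tensor $T$ with
\begin{equation}\label{goal}
R_g>0,\qquad \dv\dv T=0,\qquad \det T>\max(K,0),\qquad 0<\tr T<H_g .
\end{equation}
We will perturb a convex body with a conical vertex, and join two copies by a neck at the vertex. We first record some formulas and a linear lemma.

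A surface in $\R^3$ whose horizontal sections have support function $p(z,\theta)$ is parametrized by $X=pe_r+p_\theta e_\theta+ze_z$. Put $r=p+p_{\theta\theta}$ and $q=1+p_z^2$. Its Euclidean data are
\begin{gather*}
\sigma=q\,dz^2+(r\,d\theta+p_{z\theta}dz)^2,\qquad dA=r\sqrt q\,dz\,d\theta,\\
h_E=\frac{r\,d\theta^2-p_{zz}dz^2}{\sqrt q},\qquad K=-\frac{p_{zz}}{rq^2},\qquad X\cdot\nu=\frac{p-zp_z}{\sqrt q},
\end{gather*}
and $T_E=H_E\sigma-h_E$ is divergence free. For a symmetric tensor $S$, put $(a,b,c)=r\sqrt q\,(S^{zz},S^{z\theta},S^{\theta\theta})$ and $m=rc-p_{zz}a$. The Christoffel symbols can be read off from
\[ aX_{zz}+2bX_{z\theta}+cX_{\theta\theta}=-m\,e_r+(p_{zz\theta}a+2r_zb+r_\theta c)\,e_\theta . \]
We find that $\dv\dv S=0$ is equivalent to
\begin{equation}\label{dd}
\partial_z\Big(a_z-\frac{p_zm}q\Big)+\partial_\theta\Big(\frac{2(rb)_z+(rc)_\theta+p_{zz\theta}a+p_zp_{z\theta}m/q}{r}\Big)=0,
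\end{equation}
and that
\begin{equation}\label{trdet}
\begin{split}
\tr S\,dA&=\big((q+p_{z\theta}^2)a+2p_{z\theta}rb+r^2c\big)\,dz\,d\theta,\\
\det(T_E+S)&=K+\frac m{rq}+ac-b^2 .
\end{split}
\end{equation}

Take a convex body of revolution which equals the cone $\sqrt{x^2+y^2}\le z$ for $z\le3$, is smooth with $H_E>0$ away from the vertex, and has $K>0$ for $4\le z\le6$. Add $w_1(z)\cos2\theta+w_2(z)\sin2\theta$ to its function $p$, where $w_1,w_2\ge0$ are small non-zero bump functions supported in $(5,6)$ and $(4,5)$. This gives a convex body $\Omega$, with function $p_0$. All objects below are taken invariant under $\theta\mapsto\theta+\pi$.

Define $S_0$ by $a=c=0$ and $rb=\int_z^6w_1r\,dz$, with $S_0=0$ for $z\ge6$. It solves \eqref{dd}. On $\partial\Omega$, the $\theta$-integral of its trace density is $-12\pi w_2'\int w_1^2$. Hence
\begin{equation}\label{S0}
\int\tr S_0\,dA=0,\qquad\int z\tr S_0\,dA\ne0 .
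\end{equation}

Let $\delta$ be the Euclidean metric. For a variation $\gamma$ of $\delta$ which vanishes along $\partial\Omega$, the linearized curvatures are $R'\gamma=\partial_i\partial_j\gamma_{ij}-\Delta\tr\gamma$ and $H'\gamma=\frac12\tr_{\partial\Omega}\partial_\nu\gamma$. With $\varsigma=(x^2+y^2)/z^2$, define on the cone
\[ \gamma_A=\big(\tfrac32(\varsigma^2-1)-2(1-\varsigma)\big)dz^2+2(1-\varsigma)(dx^2+dy^2),\qquad \gamma_B=z^{-1/2}(1-\varsigma)\,\delta . \]
Direct computation gives
\[ R'\gamma_A=0,\quad H'\gamma_A\,dA=-dz\,d\theta,\qquad R'\gamma_B\ge6z^{-5/2},\quad H'\gamma_B\,dA=-4z^{-1/2}dz\,d\theta . \]

\begin{lemma}\label{linear}
Let $\gamma_0$ be a multiple of $\gamma_A$ or $\gamma_B$. Let $F$ on $\Omega$ and $f$ on $\partial\Omega$ be smooth away from the vertex, and equal to $R'\gamma_0$ and $H'\gamma_0$ near it. Suppose
\begin{equation}\label{moment}
\int_\Omega VF+2\int_{\partial\Omega}Vf=0\quad\text{for $V=1$ and $V=z$.}
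\end{equation}
Then there is a tensor $\gamma$, vanishing along $\partial\Omega$ and equal to $\gamma_0$ near the vertex, with $R'\gamma=F$ and $H'\gamma=f$.
\end{lemma}
\begin{proof}
By symmetry, \eqref{moment} holds for all affine $V$. By Green's formula it also holds for every pair $(R'\gamma,H'\gamma)$ with $\gamma$ of the stated type, since the terms at the vertex are $O(z^{1/2})$. Subtracting a cut-off of $\gamma_0$, we may assume that $F$ and $f$ vanish for $z\le2z_0$, for some $z_0>0$.

We have $R'(v\delta)=-2\Delta v$ and $H'(v\delta)=\partial_\nu v$. By Borel's lemma there is a $v$, vanishing for $z\le z_0$, with Cauchy data $(0,f)$ and with $F+2\Delta v$ vanishing to infinite order on $\partial\Omega$. So we may assume that $f=0$ and that $F\in C^\infty(\R^3)$ is supported in the convex body $\Omega\cap\{z\ge z_0\}$.

By Bogovskii's formula \cite{Bo}, a smooth function with integral zero and support in a convex body is the divergence of a smooth field supported in that body. By \eqref{moment} we can apply this twice, and get $F=\partial_i\partial_j\pi_{ij}$ with $\pi$ symmetric. Take $\gamma=\pi-\frac12(\tr\pi)\delta$, and average over the symmetry.
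\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Fix a non-zero $\eta\in C_c^\infty(1,2)$. The function $\eta-z\eta'=-z^2(\eta/z)'$ is negative somewhere, so there is a $\mu\in C_c^\infty(1,2)$ with
\[ \mu\ge|\eta''|,\qquad c_0=-\int(\eta-z\eta')\mu\,dz>0 . \]
Let $\varphi(\theta)\ge0$ be smooth with mean $1$, and let $\Sigma_\ep$ be the surface with $p=p_0+\ep\eta\varphi$. The parameters will be chosen in the order $\beta_1,\Lambda_1,\varphi,\Lambda_2,\beta_2,\ep$.

\emph{Step 1: the tensor.} Let $\chi(z)\ge0$ equal $1$ for $z\le2$ and $0$ for $z\ge3$. With a bar denoting the mean in $\theta$, put
\[ m=\ep\mu\varphi+\ep^2\Lambda_2\chi z^{-3/2},\qquad a=-\int_z^3\overline{(p_zm/q)}\,dz-\tfrac12\ep z\mu(\varphi-1). \]
Then $a_z-p_zm/q$ has mean zero and is supported in $1<z<2$. So we can solve \eqref{dd} for $rb$ by integrating in $\theta$ and then in $z$. We get $rb=O(\ep)$, with $rb=0$ for $z\ge2$ and $rb$ independent of $z$ for $z\le1$. This defines a solution $S$ which vanishes for $z\ge3$. Put
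\[ T=T_E+S+(\ep\beta_1+\ep^2\beta_2)S_0+\ep^2\Lambda_1\sigma . \]
Then $\dv\dv T=0$. For $z\le1$, we have
\begin{equation}\label{tip}
a=a_*-\ep^2\Lambda_2z^{-1/2},\qquad \tr S\,dA=(2a_*-\ep^2\Lambda_2z^{-1/2})\,dz\,d\theta,
\end{equation}
where $2a_*=-\ep\int\mu+O(\ep^2)$ is constant.

Expand $(\tr T-H_E)\,dA_\ep=(\ep f_1+\ep^2f_2+\cdots)\,dA$ on $\partial\Omega$. By \eqref{trdet},
\[ f_1\,dA=\Big(z\mu-\int_z^3\mu\Big)dz\,d\theta+\beta_1\tr S_0\,dA . \]
This is independent of $\varphi$ and has integral zero. By \eqref{S0} we can choose $\beta_1$ so that $\int zf_1=0$.

Pairing \eqref{dd} with $|X|^2/2$ gives the Minkowski formula $\int\tr S\,dA_\ep=\iint(p-zp_z)\,m/q\,dz\,d\theta$, since the terms at the vertex are $O(z^{1/2})$. The same formula holds for $S_0$, which has $m=0$. For $z\le3$ we have $p-zp_z=\ep(\eta-z\eta')\varphi$. Therefore
\begin{equation}\label{gain}
\int f_2\,dA=-\frac{c_0}2\int\varphi^2d\theta+2\Lambda_1|\partial\Omega| .
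\end{equation}

Next we check $\det T>\max(K,0)$ using \eqref{trdet}. The part $\ep\mu\varphi/(rq)$ of $m/(rq)$ is at least $\max(-K,0)$. For $z\ge2$, we have $ac-b^2\ge-C\ep^2+O(\ep^3)$ with $C$ independent of $\varphi$. This is dominated by the contribution $\ep^2\Lambda_1H_E$ of the last term of $T$, once $\Lambda_1$ is large. For $1\le z\le2$, the term $ac-b^2$ is dominated by the second part of $m$, once $\Lambda_2>4$ is large depending on $\varphi$. For $z\le1$, the determinant in \eqref{trdet} is $(\frac12+a)\ep^2\Lambda_2z^{-5/2}-b^2$, with $|b|\le C_\varphi\ep/z$. Thus, for large $\Lambda_2$ and small $\ep$, we have $\det T>\max(K,0)$ and $\tr T>0$ on $\{z\ge\ep^3\}$.

\emph{Step 2: the metric.} By Lemma \ref{linear} there is a $\gamma_1$, independent of $\varphi$ and equal to $(\int\mu)\gamma_A$ near the vertex, with $R'\gamma_1=0$ and $H'\gamma_1=f_1$. Let $\Psi(X)=X+\ep\chi_1\eta\,(\varphi e_r+\varphi'e_\theta)$, where $\chi_1$ is a fixed cut-off on $1\le z\le2$, equal to $1$ near $\partial\Omega$ and $0$ near the axis. On $\Omega$, put
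\[ g=\Psi^*\delta+\ep\gamma_1+\ep^2\gamma_2, \]
where $\gamma_2$ vanishes along $\partial\Omega$. This induces the metric of $\Sigma_\ep$ on the boundary. Away from the vertex,
\[ R_g=\ep^2(R'\gamma_2+F_2)+O(\ep^3),\qquad H_g-\tr T=\ep^2(H'\gamma_2+G_2-f_2)+O(\ep^3). \]
Since $\Psi^*\delta$ is flat with mean curvature $H_E$, the functions $F_2$ and $G_2$ consist of terms quadratic in $\gamma_1$ and terms bilinear in $\gamma_1$ and $\partial_\ep\Psi$. Near the vertex, $F_2=O(z^{-2})$ and $G_2=0$. The bilinear terms are linear in $\varphi$ and its derivatives, with fixed smooth coefficients. After integration by parts in $\theta$, their integrals are bounded by $C\int\varphi=2\pi C$. By \eqref{gain},
\[ \mathfrak m=\int_\Omega F_2+2\int_{\partial\Omega}(G_2-f_2)\ge c_0\int\varphi^2d\theta-C, \]
with $C$ independent of $\varphi$, $\Lambda_2$ and $\beta_2$. We choose $\varphi$ so concentrated that $\mathfrak m>0$.

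Near the vertex, $R'\gamma_B+F_2$ and $H'\gamma_B-f_2$ are positive and integrable, by \eqref{tip} and $\Lambda_2>4$. Extend their germs to positive functions $F$ and $f$ with $\int F+2\int f=\mathfrak m$. The pair $(F-F_2,\,f-G_2+f_2)$ satisfies \eqref{moment} for $V=1$. By \eqref{S0} we can choose $\beta_2$ so that it does for $V=z$ as well. This changes neither $\mathfrak m$ nor the germs. Let $\gamma_2$ be given by Lemma \ref{linear} for this pair, with $\gamma_0=\gamma_B$.

For fixed $z_0>0$ and small $\ep$, \eqref{goal} now holds on $\{z\ge z_0\}$. If $z_0$ is small, it also holds on $\{\ep^3\le z\le z_0\}$, because there
\begin{align*}
R_g&=\ep^2R'\gamma_B+O\big((\ep+\ep^2z^{-1/2})^2z^{-2}\big),\\
(H_g-\tr T)\,dA&=\ep^2\big((\Lambda_2-4)z^{-1/2}+O(1)\big)\,dz\,d\theta .
\end{align*}

\emph{Step 3: the neck.} For $\ep^3\le z\le2\ep^3$, each of $z^2R_g$, $z(H_g-\tr T)$ and $z^2\det T$ is at least a constant times $\ep^{1/2}$. So we may make changes there of scale-invariant size $O(\ep)$. Let $\chi_2(z)$ go from $0$ at $z=2\ep^3$ to $1$ at $z=\ep^3$. We replace $\gamma_1$ by $(1-\chi_2)\gamma_1$. On the cone, for any periodic $u(\theta)$,
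\[ a=0,\qquad m=\chi_2'u',\qquad 2rb=\tfrac12(z\chi_2'-\chi_2)u-\chi_2u'' \]
solves \eqref{dd}. The operator $u''+u/2$ is invertible on the circle. Adding such a solution with $u=O(\ep)$ to $T$, we can therefore make $b=0$ for $z\le\ep^3$.

For $z\le\ep^3$ everything is now rotationally symmetric. Let $\varrho=z$ be the radius of the section. The metric is $(1+\lambda\Phi)\delta$, where $\Phi=\varrho^2-x^2-y^2$ and $\lambda=\ep^2z^{-5/2}$. It has $R_g>0$ wherever $\Delta(\lambda\Phi)<0$. We compose $\lambda$ with a concave non-decreasing function, equal to the identity for small values, so that $\lambda$ is unchanged for $z\ge\ep^3$ and constant for $z\le\ep^3/2$. This does not decrease $H_g$. It preserves $4z\lambda'+\lambda''\Phi\le0$, and hence $\Delta(\lambda\Phi)\le-2\lambda<0$.

Rescale so that $(\ep^2\Lambda_2)^2$ is the unit of length. By \eqref{tip}, the tensor $T-\ep^2\Lambda_1\sigma$ becomes the tensor with eigenvalue $w/\varrho$ along meridians and $dw/d\varrho$ along parallels, where
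\[ w(\varrho)=\sqrt2\,\big(\tfrac12+a_*-\varrho^{-1/2}\big). \]
This formula defines a divergence free tensor of trace $\varrho^{-1}d(\varrho w)/d\varrho$ on any surface of revolution, and it is positive definite for $\varrho\ge25$. By \eqref{tip} and $\Lambda_2>4$, \eqref{goal} holds on the cone down to $\varrho=25$.

Choose a smooth non-increasing function $Y\ge0$ on $[25,\infty)$, independent of $\ep$, with
\[ Y(25)=25(1-2^{-1/2}),\qquad |Y'|<(2\varrho)^{-1/2},\qquad Y=0\ \text{for large }\varrho . \]
This is possible because $\varrho^{-1/2}$ is not integrable at infinity. Put $v=(2^{-1/2}+Y/\varrho)^{-1}\in[1,\sqrt2]$. The equation $1+\varrho_z^2=v^2$ defines a smooth convex profile, symmetric about its waist $\varrho=25$, which has slope $\pm1$ for large $\varrho$. On this neck $K\le0$, and
\[ \varrho H_E=2^{-1/2}+Y'>2^{-1/2}(1-\varrho^{-1/2})=\lim_{\ep\to0}\varrho\tr T . \]
Moreover $\Delta\Phi=(\varrho^2)_{zz}-4<0$, because
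\[ \tfrac12(\varrho^2)_{zz}=2v^2-1-2^{-1/2}v^3+v^3|Y'|\le\tfrac75 . \]
We replace the tip of the cone by half of this neck and keep the formulas for $g$ and $T$. In the new unit the constant $\lambda$ is $O(\ep^{5/2})$, so \eqref{goal} holds on the neck for small $\ep$. Reflection in the plane of the waist gives a smooth 3-ball on which \eqref{goal} holds everywhere.
\end{proof}

\end{document}
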